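# A short proof that triangulations of valence at least nine are geometric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhao proved that a closed pseudo 3-manifold whose edges all have valence at least 9 carries a unique zero-curvature hyper-ideal metric, that this metric satisfies explicit length bounds, and that the extended Ricci flow converges to it exponentially. We give a short proof, with slightly better upper bounds. It uses one inequality for a single tetrahedron and a maximum principle for the quantity $\sinh(l/2)\cot(\alpha/2)$, where $l$ is an edge length and $\alpha$ is a dihedral angle at that edge. All the arithmetic can be done by hand.

## 1. Introduction

A *closed pseudo 3-manifold* $(M,\mathcal T)$ is obtained from finitely many tetrahedra by gluing their faces in pairs. We call an edge of a tetrahedron, before gluing, a *wedge*. In its tetrahedron, a wedge has one *opposite* wedge and four *neighbours*. An edge $e$ of $\mathcal T$ is an equivalence class of wedges, and its *valence* $v(e)$ is the size of this class. Let $E$ be the set of edges.

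A vector $l\in\mathbb R^E_{\ge0}$ gives each wedge $w$ a length and an extended dihedral angle $\alpha_w$, defined in Section 2. The *curvature* at $e$ is
$$K_e(l)=2\pi-\sum_{w\in e}\alpha_w .$$
We call $l$ a *hyper-ideal metric* if the six lengths in each tetrahedron are those of a hyper-ideal (truncated hyperbolic) tetrahedron. The *extended Ricci flow* on $\mathbb R^E_{>0}$ is
$$\frac{dl_e}{dt}=K_e(l)\,l_e\qquad(e\in E).\tag{1}$$

**Theorem.** *Suppose that $v(e)\ge 9$ for all $e\in E$.*

1. *There is exactly one $l^*\in\mathbb R^E_{>0}$ with $K(l^*)=0$, and it is a hyper-ideal metric.*
2. *If $e$ has valence $n$, then*
$$\frac{6}{2+\cos(2\pi/n)}-1\ \le\ \cosh l^*_e\ <\ 1+\frac{15}{2}\tan^2\frac{\pi}{n}\ <\ 2 .$$
3. *For every initial value in $\mathbb R^E_{>0}$, the flow (1) exists for all $t\ge0$ and converges to $l^*$ exponentially fast.*

### Previous results

Costantino, Frigerio, Martelli and Petronio [1] conjectured that ideal triangulations of valence at least 6, of compact 3-manifolds whose boundary components have genus at least 2, are geometric. Luo [3] introduced a curvature flow for finding geometric triangulations, and Luo and Yang [4] constructed the convex extension of its potential. Feng, Ge and Hua [2] showed that (1) has unique global solutions, and proved existence of $l^*$ and convergence for valence at least 10.

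The best result known to me is Zhao's [5, Theorem 1.5]. It is the theorem above with the same lower bound and with the upper bound $\cosh l_e^*\le b_n$, where
$$b_9=2,\qquad b_n=\frac{16}{1+\cos(2\pi/n)}-7=1+8\tan^2\frac\pi n<2\quad(n\ge10).$$
Zhao's proof traps a trajectory of the flow in a box. It uses ten one-variable monotonicity computations, four auxiliary barrier functions, three rounds of numerical bootstrapping, and a case analysis by valence with tables of parameters. I know of no other proof for valence 9, though I have not been able to search the literature after [5].

### What is new

The contribution is the proof, which also improves every $b_n$. It has two ideas.

* We minimize the potential over the box $\cosh l_e\le2$ instead of following the flow. At a minimizer, $K_e\ge0$ holds at *all* edges simultaneously.
* We consider the wedge that maximizes $\sinh(l/2)\cot(\alpha/2)$. If the maximum were too large, the longest neighbour of this wedge would have negative curvature.

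This replaces all the barrier functions, bootstrapping, cases and tables.

The box and the monotonicity of an angle in the neighbouring lengths come from [2, 5]. We reprove that monotonicity below. The observation that a short edge enlarges the neighbouring angles is also exploited in [5]. No result of [2] or [5] is assumed in our argument.

## 2. Standard facts about one tetrahedron

The *size* of a wedge is the hyperbolic cosine of its length. Label the vertices of a tetrahedron $1,2,3,4$. Let $x$ be the size of the wedge $12$ and $y$ the size of its opposite $34$. Let $a,b,c,d$ be the sizes of its neighbours $13,23,14,24$. Put
$$\phi=\frac{ac+bd+x(ad+bc)-(x^2-1)y}{\sqrt{D(a,b)\,D(c,d)}},\qquad D(a,b)=a^2+b^2+2xab+x^2-1. \tag{2}$$
The *extended dihedral angle* at $12$ is $\alpha=\arccos\big(\max\{-1,\min\{\phi,1\}\}\big)$. The other five angles are defined by relabelling.

We use two published facts, both also used in [5].

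**(A)** [4, Lemma 4.3, Proposition 4.4, Lemma 4.7]. Six positive numbers are the edge lengths of a hyper-ideal tetrahedron if and only if all six values of $\phi$ lie in $(-1,1)$. The extended angles are then its dihedral angles.

**(B)** [4, Proposition 4.10, Corollary 4.12], [3, Corollary 5]. There is a convex $C^1$ function $\operatorname{cov}:\mathbb R^6\to\mathbb R$, the extended co-volume, whose partial derivatives at a length vector in $\mathbb R^6_{\ge0}$ are the six extended angles. On the open set of hyper-ideal tetrahedra it is smooth, with positive definite Hessian.

Let $l_\sigma\in\mathbb R^6$ be the lengths that $l\in\mathbb R^E$ induces on a tetrahedron $\sigma$, and define
$$H(l)=\sum_\sigma\operatorname{cov}(l_\sigma)-2\pi\sum_{e\in E}l_e .$$
By (B), $H$ is convex and $C^1$, and $\nabla H=-K$ on $\mathbb R^E_{\geq 0}$. Near a hyper-ideal metric, $H$ is smooth with positive definite Hessian, because every edge occurs in some tetrahedron.

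## 3. One inequality

**Lemma.** *Suppose that all six sizes of a tetrahedron lie in $[1,2]$. Consider a wedge of size $x=1+s$ whose opposite has size $y$. Let $1\le q\le p\le2$, and suppose that all four neighbours have size at most $p$ and one of them has size at most $q$. Then*
$$\frac{2-2s}{2+s}\ \le\ \phi\ \le\ \frac{A-sy}{A+s\kappa},\qquad\text{where } A=p(p+q),\quad \kappa=\sqrt{1-\tfrac14(p-q)^2}. \tag{3}$$

*Proof.* Differentiating (2) gives
$$\frac{\partial\phi}{\partial a}=\frac{(x^2-1)\,\big[abd+xd+y(a+xb)-c(b^2-1)\big]}{D(a,b)^{3/2}\,D(c,d)^{1/2}} .$$
The bracket is at least $2(b+1)-2(b^2-1)=2(b+1)(2-b)\ge0$. Also, $\phi$ is unchanged when $(a,b,c,d)$ is replaced by $(b,a,d,c)$ or $(c,d,a,b)$. Hence $\phi$ is nondecreasing in each of $a,b,c,d$.

Setting $a=b=c=d=1$ gives $\phi\ge(2-sy)/(2+s)$. The lower bound follows since $y\le2$.

For the upper bound, monotonicity and symmetry let us take $a=b=c=p$ and $d=q$. The numerator of (2) is then $(x+1)(A-sy)$, which is nonnegative because $A\ge2\ge sy$. In the denominator,
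$$\frac{D(p,p)}{x+1}=2p^2+s,\qquad 
\frac{D(p,q)}{x+1}=\frac{(p+q)^2}{2}+s\Big(1-\frac{(p-q)^2}{2(x+1)}\Big)\ge\frac{(p+q)^2}{2}+s\kappa^2 .$$
By Cauchy–Schwarz, $\sqrt{D(p,p)D(p,q)}\ge(x+1)(A+s\kappa)$. ∎

The lemma always applies with $p=q=2$. So when all sizes lie in $[1,2]$, a wedge of length zero has $\phi=1$ and angle zero, while a wedge of positive length has $0\le\phi=\cos\alpha<1$.

For a wedge of length $l>0$ in such a tetrahedron, define
$$\rho=\sinh^2\frac l2\,\cot^2\frac\alpha2=\frac s2\cdot\frac{1+\cos\alpha}{1-\cos\alpha}.$$
Since $\kappa\le1\le y$, the upper bound in (3) gives
$$\rho\ \le\ \frac{2A-s(y-\kappa)}{2(y+\kappa)}\ \le\ \frac{p(p+q)}{y+\kappa}. \tag{4}$$
The right side does not involve the length of the wedge itself, which is the reason for using $\rho$.

## 4. The maximum principle

Put $L=\operatorname{arccosh}2$.

**Proposition.** *Suppose that all valences are at least 9, that $l\in(0,L]^E$, and that $K_e(l)\ge0$ for all $e$. Then $\rho_w<15/4$ for every wedge $w$.*

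*Proof.* Choose a wedge $w$ with $\rho_w$ maximal, and suppose that $\rho_w\ge15/4$. Let $u$ be a longest neighbour of $w$, and let $m$ be its size. Let $y$ and $z$ be the sizes of the wedges opposite $w$ and $u$, respectively. The wedge of size $z$ is a neighbour of $w$, and the wedge of size $y$ is a neighbour of $u$.

*Step 1: the shape of the tetrahedron.* Apply (4) to $w$ with $p=q=m$. This gives $15/4\le\rho_w\le 2m^2/(y+1)$. Since $y\ge1$ and $m\le2$, we obtain
$$\rho_w\le m^2,\qquad m>1.936,\qquad y\le\tfrac{17}{15}.$$
Moreover $z>1.7$. Otherwise (4) would apply to $w$ with $(p,q)=(2,1.7)$, for which $\kappa>0.98$, and would give $\rho_w<7.4/1.98<15/4$.

*Step 2: the angle at $u$ is large.* Apply (3) to $u$ with $(p,q)=(2,\frac{17}{15})$. Here $A=\frac{94}{15}$ and $\kappa=\frac{\sqrt{731}}{30}>0.9$. Also $s=m-1>0.936$, and the opposite size is $z>1.7$. Therefore
$$\cos\alpha_u<\frac{\frac{94}{15}-0.936\cdot1.7}{\frac{94}{15}+0.936\cdot0.9}=\frac{70.132}{106.636}<0.66 .$$

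*Step 3: no angle around the same edge is small.* Let $f\in E$ be the class of $u$. Every wedge $u'\in f$ has size $m$, and the maximality of $\rho_w$ gives $\rho_{u'}\le\rho_w\le m^2$. By the definition of $\rho$, this means
$$\cos\alpha_{u'}\le\frac{2m^2-(m-1)}{2m^2+(m-1)} .$$
The right side decreases on $[1,2]$, because $(m-1)/m^2$ increases there. Evaluating it at $1.936$ gives
$$\cos\alpha_{u'}<\frac{6.560192}{8.432192}<0.778 .$$

The edge $f$ contains $u$ and at least eight other wedges. Hence
$$\sum_{u'\in f}\alpha_{u'}>\arccos0.66+8\arccos0.778>48.7^\circ+8\cdot38.92^\circ>360^\circ .$$
This contradicts $K_f\ge0$. ∎

The inequality $\arccos0.66+8\arccos0.778>2\pi$ can be checked without trigonometric tables. Let $\theta=\arccos0.778\in(\pi/6,\pi/4)$. The double-angle formula gives, in turn,
$$0<\cos2\theta<0.2106,\qquad\cos4\theta<-0.9112,\qquad\cos8\theta>0.66 .$$
Since $2\pi-8\theta\in(0,\pi)$, it follows that $2\pi-8\theta<\arccos0.66$.

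## 5. Proof of the theorem

**Existence and the upper bound.** Let $l^*$ minimize $H$ on the compact box $[0,L]^E$. If $l_e^*=0$, then all angles at $e$ vanish, so $\partial H/\partial l_e=-2\pi$ and increasing $l_e^*$ would decrease $H$. Thus $l^*\in(0,L]^E$. Minimality now gives
$$K_e(l^*)\ge0\quad\text{for all }e,\qquad\text{with equality if }l_e^*<L. \tag{5}$$
So the proposition applies to $l^*$.

Let $e$ have valence $n$. By (5), some wedge $w\in e$ has $\alpha_w\le2\pi/n$. Therefore
$$\cosh l_e^*-1=2\rho_w\tan^2\frac{\alpha_w}{2}<\frac{15}2\tan^2\frac\pi n\le\frac{15}2\tan^2\frac\pi9<1 .$$
The last inequality is equivalent to $\cos(2\pi/9)>13/17$. This holds because $4c^3-3c$ increases on $[\frac12,1]$, equals $-\frac12$ at $c=\cos(2\pi/9)$, and equals $-\frac{2483}{4913}<-\frac12$ at $c=\frac{13}{17}$.

Thus $l_e^*<L$ for every $e$, and (5) gives $K(l^*)=0$. All values of $\phi$ lie in $[0,1)$ by the lemma, so $l^*$ is a hyper-ideal metric by (A).

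**The lower bound.** Since $K_e(l^*)=0$, some wedge $w\in e$ has $\alpha_w\ge2\pi/n$. The lower bound in (3) gives
$$\cos\frac{2\pi}n\ge\cos\alpha_w\ge\frac{6}{1+\cosh l_e^*}-2 ,$$
which rearranges to the lower bound in part 2.

**Uniqueness.** The convex function $H$ has a critical point at $l^*$ with positive definite Hessian. So $l^*$ is its only global minimizer. Every zero of $K$ in $\mathbb R^E_{>0}$ is a critical point of $H$, hence a global minimizer, hence equal to $l^*$.

**Exponential convergence.** We use the classical Lyapunov function of Volterra for Lotka–Volterra systems,
$$V(l)=\sum_{e\in E}\Big(l_e-l_e^*-l_e^*\log\frac{l_e}{l_e^*}\Big).$$
Its sublevel sets are compact subsets of $\mathbb R^E_{>0}$. Since $K$ is continuous, (1) has a local solution from any initial value $l^0$. Along any solution, the convexity of $H$ gives
$$\frac{dV}{dt}=\sum_e(l_e-l_e^*)K_e(l)=\langle\nabla H(l),\,l^*-l\rangle\le-\big(H(l)-H(l^*)\big)\le0. \tag{6}$$
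So the solution stays in the compact set $S=\{V\le V(l^0)\}$ and exists for all $t\ge0$.

Consider the three continuous functions
$$V(l),\qquad H(l)-H(l^*),\qquad |l-l^*|^2 .$$
Each is positive away from $l^*$. Each is smooth near $l^*$, and at $l^*$ it has value zero, gradient zero and positive definite Hessian. Hence the ratio of any two of them is bounded on $S\setminus\{l^*\}$.

It follows from (6) that $dV/dt\le-\lambda V$ for some $\lambda>0$. Therefore, for some $C>0$,
$$|l(t)-l^*|^2\le C\,V(l(t))\le C\,V(l^0)\,e^{-\lambda t}.$$
This completes the proof. ∎

## 6. Manifolds with boundary

The topological form of the result [5, Theorem 1.1] follows in the usual way.

**Corollary.** *Let $N$ be a compact 3-manifold whose boundary components have genus at least 2, and let $\mathcal T$ be an ideal triangulation of $N$ with all valences at least 9. Then $N$ has a complete hyperbolic metric with totally geodesic boundary in which $\mathcal T$ is geometric. The hyperbolic metric with totally geodesic boundary is unique up to isometry.*

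*Proof.* Realize each truncated tetrahedron of $\mathcal T$ as the hyper-ideal tetrahedron with lengths given by $l^*$. A right-angled hexagon is determined by three alternate side lengths, so the face pairings are realized by isometries. The angles around each edge sum to $2\pi$, so the resulting metric on $N$ is nonsingular. The truncation triangles are perpendicular to the hexagons, so they form a totally geodesic boundary. The metric is complete because $N$ is compact. Uniqueness is the standard consequence of Mostow rigidity applied to the double of $N$. ∎

## References

[1] F. Costantino, R. Frigerio, B. Martelli, C. Petronio, *Triangulations of 3-manifolds, hyperbolic relative handlebodies, and Dehn filling*, Comment. Math. Helv. 82 (2007), 903–933.

[2] K. Feng, H. Ge, B. Hua, *Combinatorial Ricci flows and the hyperbolization of a class of compact 3-manifolds*, Geom. Topol. 26 (2022), 1349–1384.

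[3] F. Luo, *A combinatorial curvature flow for compact 3-manifolds with boundary*, Electron. Res. Announc. Amer. Math. Soc. 11 (2005), 12–20.

[4] F. Luo, T. Yang, *Volume and rigidity of hyperbolic polyhedral 3-manifolds*, J. Topol. 11 (2018), 1–29.

[5] X. Zhao, *Combinatorial Ricci flows and hyperbolic structures on a class of compact 3-manifolds with boundary*, arXiv preprint, January 2026.
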